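\documentclass[11pt,letterpaper]{article}
\usepackage{jheppub}
\usepackage{amsmath}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Optimal cosmological constraints on Dark Matter models with $s$-channel mediators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The largest masses that the relic abundance allows in simplified Dark Matter models are usually found by scanning a single mediator at fixed couplings. We derive limits that depend only on the Dark Matter coupling $g$ and hold for any number of $s$-channel mediators, with any widths and any couplings to the standard model. For $s$-wave annihilation we show that analyticity bounds the momentum integral of the logarithm of the inelasticity by $g^2/4$. The resulting mass limit is stronger than both the unitarity limit and the narrow-resonance limit at every coupling, and we construct mediator sectors that saturate it for non-relativistic freeze-out. For $g=1$, a Dirac relic in kinetic equilibrium is lighter than 60, 103, 8.9 and 12.5~TeV for pseudo-scalar, vector, scalar and axial-vector mediators. We also bound the mediator masses and discuss the consequences for a 100~TeV collider.
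}

\maketitle

\section{Introduction}
\label{sec:intro}

The density of cold dark matter (DM) is measured to be $\Omega_c h^2=0.12$~\cite{Planck}. If DM is a thermal relic, this value sets a minimum annihilation rate and hence a maximum mass. Collider searches therefore have a finite range of masses to cover.

Searches at the Large Hadron Collider are interpreted in simplified models, where a scalar, pseudo-scalar, vector or axial-vector mediator links DM to the standard model (SM)~\cite{DMF,DMWG}. Du Pree, Hahn, Harris and Roskas~\cite{source} mapped the relic density of these models numerically. At unit couplings they found that the allowed region ends at mediator masses of 7--10~TeV (scalar, axial-vector) and 40--65~TeV (vector, pseudo-scalar), and that the endpoints grow in proportion to the DM coupling. These endpoints belong to one mediator with one choice of quark coupling. A narrower mediator, or several mediators, can move them.

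Here we find the largest DM mass that \emph{any} $s$-channel mediator sector allows at a given DM coupling. The main step is a sum rule for $s$-wave annihilation, Eq.~\eqref{eq:log}. It shows that an annihilation probability close to one can be maintained only over a limited range of momenta. The mass limits are Eqs.~\eqref{eq:swave} and~\eqref{eq:pwave}. We additionally show that they are optimal, and convert them into limits on the mediator mass.

Two kinds of general limit precede ours. The unitarity limit of Griest and Kamionkowski~\cite{GK}, updated in Refs.~\cite{vHP,SB}, does not depend on the coupling. Flores and Petraki~\cite{FP} argue that only long-range forces can realize it over a continuum of momenta. A limit proportional to the coupling was obtained by Backovi\'c and Ralston~\cite{BR} for one narrow resonance, a regime first analysed in Refs.~\cite{GS,GG}. Both forms appear as limiting cases of our result, which lowers the stronger of the two by up to a third in mass. Related work covers perturbative unitarity in specific models~\cite{EHSW,KSSV}, near-threshold amplitudes~\cite{BH,DG} and scans of the resonance region~\cite{DX}. Our sum rule is an analogue of the Bode--Fano limit on impedance matching~\cite{Bode,Fano}. Its proof follows the method of trace formulae~\cite{BF,Kor}, and the optimization is Shannon's water-filling~\cite{Shannon}. We are not aware of an earlier application of these ideas to the relic density.

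\section{Simplified Models}
\label{sec:models}

The DM particle is a Dirac fermion $\chi$ of mass $m$. It couples with strengths $g_i$ to canonically normalized mediators $\Phi_i$, through one of the currents $\bar\chi\chi$ ($S$), $i\bar\chi\gamma^5\chi$ ($P$), $\bar\chi\gamma^\mu\chi$ ($V$) or $\bar\chi\gamma^\mu\gamma^5\chi$ ($A$). Only the combination
\begin{equation}
\Phi=\frac1g\sum_i g_i\Phi_i,\qquad g^2=\sum_i g_i^2,
\end{equation}
couples to DM. For one mediator, $g$ is the coupling $g_{\rm DM}$ of Ref.~\cite{source}. We leave the masses, mixings and SM couplings of the $\Phi_i$ arbitrary.

Let $D(s)$ be the full propagator of $\Phi$, or its transverse part for spin one, and let $F=1/D$. A free field has $F=s-M^2$. With $p$ the centre-of-mass momentum, we write
\begin{equation}
u=\frac pm,\qquad \gamma=\sqrt{1+u^2},\qquad s=4m^2\gamma^2,\qquad c=\frac{g^2}{8\pi}.
\end{equation}
The DM loop contributes $w(s)=\sqrt s\,\Gamma(\Phi\to\chi\bar\chi)$ to $\im F$. The tree-level widths give
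\begin{equation}
\label{eq:widths}
w_P=4m^2c\,u\gamma,\quad w_V=4m^2c\,u\,\frac{2\gamma^2+1}{3\gamma},\quad w_S=4m^2c\,\frac{u^3}{\gamma},\quad w_A=\frac23w_S .
\end{equation}
The two $s$-wave cases share the threshold form $\tilde w=4m^2cu$. Since $\gamma\ge1$ and $(2\gamma-1)(\gamma-1)\ge0$, they obey $\tilde w\le w_V\le w_P=\gamma\tilde w$.

We make four assumptions.
\begin{enumerate}
\item[(i)] The propagator has a K\"all\'en--Lehmann representation,
\begin{equation}
\label{eq:KL}
D(s)=\int\frac{\rho(t)\,dt}{s-t},\qquad \rho\ge0,\qquad \int\rho\,dt=\frac1Z\le1 .
\end{equation}
Thus $F$ is a Herglotz function (analytic with $\im F\ge0$ in the upper half-plane), with slope $Z\ge1$ at infinity.

\item[(ii)] Annihilation proceeds through this propagator. Above threshold $\im F\ge w$, the elastic $S$-matrix element is $1-2iwD$, and the spin-averaged annihilation cross section is
\begin{equation}
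\label{eq:sigma}
\sigma=\frac{N\pi}{4p^2}\,\mathcal A,\qquad \mathcal A=1-|1-2iwD|^2=\frac{4w\,(\im F-w)}{|F|^2}.
\end{equation}
Here $N=1$ for spin-0 mediators and $N=3$ for spin-1 mediators.

\item[(iii)] The function $w$ does not exceed its value in Eq.~\eqref{eq:widths}. For $P$ and $V$ it is at least $\tilde w$.

\item[(iv)] DM is symmetric and starts in chemical equilibrium. It stays in kinetic equilibrium with the plasma while it annihilates, in the standard radiation era.
\end{enumerate}
Assumption (iii) is an inequality because the tree-level $w$ grows like $s$, so its dispersion integral needs a regulator. One may, for example, set $w=\tilde w$ above a cutoff. The coupling $g$ is defined in the chosen scheme.

Eq.~\eqref{eq:sigma} sums all self-energy insertions. This includes the DM loops, which are enhanced near threshold. As in Ref.~\cite{source}, we omit vertex corrections, $t$-channel exchange between the DM particles and thermal corrections. These have no threshold enhancement when the mediators are heavier than $\chi$. Annihilation into mediator pairs is then also closed at threshold, and we do not include it. We also omit the non-resonant longitudinal part of axial-vector exchange, whose contribution to $\sigma$ is suppressed by $m_t^2/M^2$.

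\section{Sum Rule for $s$-wave Annihilation}
\label{sec:sumrule}

Define $\tilde{\mathcal A}$ by replacing $w$ with $\tilde w$ in Eq.~\eqref{eq:sigma}, at fixed $F$. Because $\tilde w\le w\le\gamma\tilde w$, we have
\begin{equation}
\label{eq:compare}
\mathcal A\le\gamma\,\tilde{\mathcal A},\qquad 0\le\tilde{\mathcal A}\le1 .
\end{equation}
The two quantities agree near threshold, where $\eta=(1-\tilde{\mathcal A})^{1/2}$ is the usual inelasticity parameter. We show that every pseudo-scalar or vector sector obeying (i)--(iii) satisfies
\begin{equation}
\label{eq:log}
\boxed{\;\int_0^\infty du\,\ln\frac1{1-\tilde{\mathcal A}(u)}\;\le\;\frac{g^2}{4}\;}
\end{equation}

\paragraph{Separating the threshold.}
Let $z=(s-4m^2)/4m^2$ and $k=\sqrt z$. The upper half of the $z$-plane is the first quadrant of $k$, and the physical region is $k=u>0$. Write
\begin{equation}
\frac{F}{4m^2}=f(z)+ick .
\end{equation}
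The function $ic\sqrt z$ is Herglotz with zero slope, and its spectral density is $c\sqrt z/\pi$ on $z>0$. By (ii) and (iii), the spectral measure of $F/4m^2$ is at least this large. Hence $f$ is also Herglotz, with slope $Z$. The function
\begin{equation}
\label{eq:S}
\mathcal S(k)=\frac{f-ick}{f+ick}
\end{equation}
satisfies $|\mathcal S(u)|^2=1-\tilde{\mathcal A}(u)$.

\paragraph{Reduction to a regular case.}
Restrict the spectral measure of $f$ to $[-L,L]$, and then replace $z$ by $z+i\epsilon$. The new $f$ is analytic on the closed upper half-plane, has $\im f>0$ there, and behaves as $Zz+O(1)$. Its values on the real axis tend to the original ones almost everywhere as $\epsilon\to0$ and then $L\to\infty$. The integrand of Eq.~\eqref{eq:log} is non-negative, so by Fatou's lemma it suffices to treat such regular $f$.

Now $\im(f+ick)>0$ on the closed quadrant, so $\mathcal S$ has no poles there. At large $k$,
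\begin{equation}
\mathcal S=1-\frac{2ic}{Zk}+O(k^{-2}),
\end{equation}
so it has finitely many zeros. On the imaginary axis $k=i\kappa$, which corresponds to energies below threshold,
\begin{equation}
\im\mathcal S(i\kappa)=-\frac{2c\kappa\,\im f}{|f-c\kappa|^2}<0 .
\end{equation}
The phase that vanishes at infinity therefore satisfies $-\pi<\arg\mathcal S(i\kappa)<0$.

\paragraph{Contour integral.}
Let $k_j$ be the zeros of $\mathcal S$ inside the quadrant, counted with multiplicity, and define
\begin{equation}
B(k)=\prod_j\frac{(k-k_j)(k+\bar k_j)}{(k-\bar k_j)(k+k_j)}=1-\frac{4i}{k}\sum_j\im k_j+O(k^{-2}).
\end{equation}
This function has unit modulus on the real axis and is positive on the imaginary axis. The logarithm of $\mathcal S/B$ is analytic inside the quadrant, and at infinity it behaves as $-2ic_1/k$ with $c_1=c/Z-2\sum_j\im k_j$.

We integrate $\ln(\mathcal S/B)$ around the boundary of the quadrant. Zeros on the real axis give only integrable singularities, and the arc at infinity contributes $\pi c_1$. The real part of Cauchy's theorem reads
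\begin{equation}
\label{eq:trace}
\int_0^\infty du\,\ln\frac1{|\mathcal S(u)|}=\frac{\pi c}{Z}-2\pi\sum_j\im k_j-\int_0^\infty d\kappa\,|\arg\mathcal S(i\kappa)| .
\end{equation}
The right-hand side is at most $\pi c=g^2/8$, which proves Eq.~\eqref{eq:log}.

As a check, take a narrow resonance at $u=u_R$ with partial widths $\Gamma_\chi$ to DM and $\Gamma_q$ to the SM. Direct integration gives $\pi c\min(1,\Gamma_q/\Gamma_\chi)$ for the left-hand side of Eq.~\eqref{eq:trace}. When $\Gamma_q<\Gamma_\chi$ there is one zero, with $\im k_1=\frac c2(1-\Gamma_q/\Gamma_\chi)$, and it accounts for the deficit.

\section{Cosmological Constraints for Arbitrary Mediators}
\label{sec:relic}

Let $x=m/T$, choose any $x_*>5/4$, and set $x_0=x_*-5/4$. Under (i)--(iv), the condition $\Omega_ch^2\le0.12$ implies the following limits. For pseudo-scalar and vector mediators,
\begin{equation}
\label{eq:swave}
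\boxed{\;m\le m_1+m_U\sqrt{1-e^{-t_0^2}}\;},\qquad m_U^2=2N\sqrt{\frac{\pi}{x_0}}\;m_0^2,
\end{equation}
where $t_0$ is the unique solution of
\begin{equation}
\label{eq:t0}
\int_0^{t_0}dt\,\ln\frac{\erfc t}{\erfc t_0}=b,\qquad b\equiv\frac{g^2\sqrt{x_0}}{4}.
\end{equation}
For scalar ($n=1$) and axial-vector ($n=2$) mediators,
\begin{equation}
\label{eq:pwave}
\boxed{\;m\le m_1+g\,m_0\sqrt{\frac{n\pi\nu}{2x_0}}\;},\qquad \nu=\max_{t>0}\,t^2\erfc t=0.1657 .
\end{equation}
The constants $m_0$ and $m_1$ are defined in Eq.~\eqref{eq:master}. For numerical values we take $x_0=25$, which gives $m_0=85.4$~TeV, $m_1=0.14$~TeV and $m_U=71.9\sqrt N$~TeV. The derivation uses neither a sudden freeze-out approximation nor a velocity expansion.

\paragraph{Boltzmann equation.}
The yield $Y$ of $\chi$ particles obeys~\cite{GG}
\begin{equation}
\label{eq:boltz}
Y'=-\lambda\,(Y^2-Y_{\rm eq}^2),\qquad \lambda=\frac{Cm\langle\sigma v\rangle}{x^2},\qquad Y_{\rm eq}=\frac{45\,x^2K_2(x)}{2\pi^4g_*},
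\end{equation}
with $C=(\pi g_*/45)^{1/2}M_{\rm Pl}=3.333\times10^{19}$~GeV for $g_*=106.75$. Below we use only $Y(x_*)\ge Y_{\rm eq}(x_*)$ and an upper bound on $\lambda$, so a smaller $g_*$ does not invalidate the limits. Counting $\chi$ and $\bar\chi$, the observed density requires $mY_\infty\le\xi=2.187\times10^{-10}$~GeV.

Since $Y_{\rm eq}$ decreases, a solution that starts in equilibrium has $Y\ge Y_{\rm eq}$. Eq.~\eqref{eq:boltz} also gives $(1/Y)'\le\lambda$. Therefore
\begin{equation}
\label{eq:lower}
\frac m\xi\le\frac1{Y_\infty}\le\frac1{Y_{\rm eq}(x_*)}+\frac{C\mathcal J}{m},\qquad \mathcal J=m^2\int_{x_*}^\infty\frac{dx}{x^2}\langle\sigma v\rangle .
\end{equation}
Multiplying by $m\xi$, we obtain
\begin{equation}
\label{eq:master}
m^2\le m\,m_1+m_0^2\,\mathcal J,\qquad m_0^2=C\xi,\qquad m_1=\frac{\xi}{Y_{\rm eq}(x_*)} .
\end{equation}
In particular $m\le m_1+m_0\sqrt{\mathcal J}$, and it remains to bound $\mathcal J$.

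\paragraph{Thermal average.}
Inserting Eq.~\eqref{eq:sigma} into the relativistic thermal average of Ref.~\cite{GG} gives
\begin{equation}
\langle\sigma v\rangle=\frac{2\pi Nx}{m^2K_2(x)^2}\int_0^\infty du\,u\,\gamma\,K_1(2x\gamma)\,\mathcal A .
\end{equation}
The Bessel functions satisfy
\begin{equation}
K_1(a)\le\sqrt{\frac{\pi}{2a}}\,e^{-a}\Big(1+\frac3{8a}\Big),\qquad K_2(a)\ge\sqrt{\frac{\pi}{2a}}\,e^{-a}\Big(1+\frac{15}{8a}\Big).
\end{equation}
Both follow from Bernoulli's inequality applied to the factor $(1+t/2a)^{j-1/2}$ in the integral representation of $K_j(a)$. The ratio of the correction factors in $K_1/K_2^2$ is below one. Define $y$ by $\gamma=1+y^2/2$, so that $u=y\sqrt{1+y^2/4}$ and $u\,du=\gamma y\,dy$. Then
\begin{equation}
\label{eq:J}
\mathcal J\le2\sqrt\pi\,N\int_0^\infty dy\,y\,\gamma^{3/2}\mathcal A\int_{x_*}^\infty\frac{dx}{\sqrt x}\,e^{-xy^2}.
\end{equation}
The remaining relativistic factors are absorbed with
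\begin{equation}
\label{eq:shift}
y\,e^{5y^2/4}\int_{x_*}^\infty\frac{dx}{\sqrt x}\,e^{-xy^2}\le\sqrt\pi\,\erfc(\sqrt{x_0}\,y),
\end{equation}
which follows from the shift $x\to x+5/4$.

\paragraph{Pseudo-scalar and vector mediators.}
We use Eq.~\eqref{eq:compare} and $\gamma^{5/2}\le e^{5y^2/4}$, and set $t=\sqrt{x_0}\,y$. Since $dy\le du$, Eqs.~\eqref{eq:J} and~\eqref{eq:log} give
\begin{equation}
\label{eq:problem}
\mathcal J\le\frac{2\pi N}{\sqrt{x_0}}\,I,\qquad I=\int_0^\infty dt\,\tilde{\mathcal A}\,\erfc t,\qquad \int_0^\infty dt\,\ln\frac1{1-\tilde{\mathcal A}}\le b .
\end{equation}
Let $\mu=\erfc t_0$. At each $t$, the concave function $a\mapsto a\erfc t+\mu\ln(1-a)$ has its maximum on $[0,1)$ at
\begin{equation}
\label{eq:opt}
\mathcal A_*(t)=\max\Big(0,\;1-\frac{\erfc t_0}{\erfc t}\Big).
\end{equation}
By Eq.~\eqref{eq:t0}, $\mathcal A_*$ saturates the constraint in Eq.~\eqref{eq:problem}. Integrating the pointwise inequality over $t$ therefore gives
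\begin{equation}
\label{eq:Imax}
I\le I_*=\int_0^{t_0}dt\,(\erfc t-\erfc t_0)=\frac{1-e^{-t_0^2}}{\sqrt\pi}.
\end{equation}
This proves Eq.~\eqref{eq:swave}.

\paragraph{Scalar and axial-vector mediators.}
Eq.~\eqref{eq:sigma} implies $\mathcal A\le-4w\im D=4\pi w\rho$, and Eq.~\eqref{eq:widths} gives $Nw\le4m^2nc\,u^3/\gamma$. We insert these in Eq.~\eqref{eq:J}, using $ds=8m^2\gamma y\,dy$ and $u^3\gamma^{3/2}\le y^3e^{5y^2/4}$. The result is
\begin{equation}
\label{eq:Jp}
\mathcal J\le\frac{n\pi g^2}{2}\int_{4m^2}^\infty ds\,\frac{\rho}{\gamma^2}\,y^2\erfc(\sqrt{x_0}\,y)\le\frac{n\pi g^2\nu}{2x_0}\int_{4m^2}^\infty ds\,\rho\,\frac{4m^2}{s}.
\end{equation}
The last integral is at most one by Eq.~\eqref{eq:KL}, which proves Eq.~\eqref{eq:pwave}.

\section{Saturation of the Constraints}
\label{sec:sat}

The limits are optimal in the non-relativistic regime $x_*\to\infty$ at fixed $b$. We first construct sectors that attain the bounds on $\mathcal J$, and then show that Eq.~\eqref{eq:lower} becomes an equality.

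\paragraph{The optimal $s$-wave sector.}
Let $\ell(u)=-\frac12\ln[1-\mathcal A_*(\sqrt{x_0}\,u)]$. This function has compact support, and $\int\ell\,du=\pi c$ by Eq.~\eqref{eq:t0}. Define
\begin{equation}
\label{eq:fopt}
G(z)=\frac1{\pi c}\int_0^\infty\frac{\ell(u)\,du}{z-u^2},\qquad f(z)=ck\cot\big(ck\,G(z)\big).
\end{equation}
The partial fraction expansion of the cotangent gives
\begin{equation}
f=\frac1G+\sum_{j=1}^\infty\frac{2}{G-j^2\pi^2/(c^2zG)} .
\end{equation}
In the upper half-plane both $G$ and $zG$ have negative imaginary part, so every term has positive imaginary part. At infinity $f=z+O(1)$. Hence $F=4m^2(f+ick)$ satisfies (i)--(iii), with $Z=1$ and $w=\tilde w$.

For this sector Eq.~\eqref{eq:S} becomes $\mathcal S=e^{-2ickG}$. On the physical axis $\im G=-\ell/(2cu)$, so $|\mathcal S|=e^{-\ell}$ and $\mathcal A=\mathcal A_*(\sqrt{x_0}\,u)$. Annihilation is confined to $u^2=O(1/x_0)$. There, the estimates leading to Eq.~\eqref{eq:problem} are equalities up to relative terms of order $1/x_0$.

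Finitely many ordinary mediators come arbitrarily close to this sector. Write $1/f=\int d\omega(z')/(z-z')$, where $\omega$ is a probability measure. Shift $z$ to $z+i\epsilon$ and approximate $\omega$ by point masses $\omega_i$ at $z_i$. The result describes mediators with $g_i^2=\omega_ig^2$ and $M_i^2=4m^2(1+z_i)$, decaying to distinct light final states with $M_i\Gamma_i=4m^2\epsilon$. As the discretization is refined and then $\epsilon\to0$, $\mathcal A$ converges almost everywhere. Since $0\le\mathcal A\le1$, $\mathcal J$ converges too. We do not claim that one mediator alone saturates Eq.~\eqref{eq:swave} when $b$ is of order one.

\paragraph{The optimal $p$-wave sector.}
Here one resonance suffices. Place it at $\sqrt{x_0}\,y=0.842$, where $t^2\erfc t$ is largest. Choose its width so that $c\,x_0^{-3/2}\ll\Gamma/M\ll1/x_0$, which is possible for $c\ll\sqrt{x_0}$. The first condition gives $\mathcal A\to4\pi w\rho$. The second makes $\rho$ a delta function on the thermal scale. Eq.~\eqref{eq:Jp} is then saturated.

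\paragraph{The abundance.}
Let $\Lambda(x)=\int_x^\infty\lambda$, and let $Y_0$ solve $Y_0'=-\lambda Y_0^2$ with $Y_0(x_1)=Y(x_1)$. For $x\ge x_1$ we have $Y\ge Y_0$, and hence $(Y-Y_0)'\le\lambda Y_{\rm eq}^2$. It follows that
\begin{equation}
\label{eq:upper}
Y_\infty\le\frac1{\Lambda(x_1)}+\int_{x_1}^\infty dx\,\lambda Y_{\rm eq}^2 .
\end{equation}
For the sectors above, $\lambda$ decreases with $x$, and $\lambda/\Lambda=O(1/x_*)$ for $x$ of order $x_*$. Fix $x_*$ by $Y_{\rm eq}\Lambda=x_*$ and $x_1$ by $Y_{\rm eq}\Lambda=1$. Because $Y_{\rm eq}$ falls exponentially, $x_1-x_*=O(\ln x_*)$, and the integral in Eq.~\eqref{eq:upper} is $O(1/x_*)$ times the first term. Together with Eq.~\eqref{eq:lower}, this gives
\begin{equation}
Y_\infty\,\Lambda(x_*)=1+O(\ln x_*/x_*) .
\end{equation}
The $s$-wave limit is thus attained up to relative corrections of this order. The $p$-wave limit has in addition a finite-width correction, which vanishes as $c/\sqrt{x_0}\to0$.

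\section{Colliders vs Relic constraints}
\label{sec:colliders}

Table~\ref{tab:limits} lists the limits on the DM mass. The entries are evaluations of Eqs.~\eqref{eq:swave}--\eqref{eq:pwave}, and no parameter scan is involved.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\hline
$g$ & $1/3$ & $2/3$ & $1$ & $2$\\
$t_0$ & 0.428 & 0.772 & 1.071 & 1.819\\
\hline
Pseudo-scalar & 29.5 & 48.3 & 59.5 & 70.7\\
Vector & 51.1 & 83.6 & 103 & 122\\
Scalar & 3.04 & 5.95 & 8.85 & 17.6\\
Axial-vector & 4.25 & 8.35 & 12.5 & 24.8\\
\hline
Pseudo-scalar, earlier forms & 35.8 & 71.5 & 72.0 & 72.0\\
\hline
\end{tabular}
\caption{Upper limits $m_{\max}$ on the DM mass in TeV, for $x_0=25$. The last row is the smaller of the unitarity limit and the narrow-resonance limit, evaluated with the same cosmological inputs.}
\label{tab:limits}
\end{table}

\paragraph{Comparison with earlier limits.}
Differentiating Eq.~\eqref{eq:t0} gives $db/d(t_0^2)=e^{-t_0^2}/(\sqrt\pi\erfc t_0)\ge1/\sqrt\pi$. Therefore
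\begin{equation}
\label{eq:simple}
1-e^{-t_0^2}\le1-e^{-\sqrt\pi\,b}<\min\big(1,\sqrt\pi\,b\big).
\end{equation}
The middle expression, with $\sqrt\pi\,b=2.22\,g^2$, is an elementary but slightly weaker form of our limit. The two entries on the right are the earlier forms.

The first entry gives the unitarity limit $m_U$ for one partial wave. Removing the spin weight $N/4$ turns $m_U$ into 144~TeV, close to the standard value of 139~TeV~\cite{vHP,SB}. At large $b$, the gap $1-m_{\max}^2/m_U^2$ is $e^{-t_0^2}$ with $t_0^3\simeq3b/2$, neglecting $m_1$. Short-range mediators thus never reach the unitarity limit, in line with Ref.~\cite{FP}, although they reach 83\% of it in mass at $g=1$.

The second entry gives the narrow-resonance limit $g\,m_0\sqrt{N\pi/2}=107\sqrt N\,g$~TeV.\footnote{Ref.~\cite{BR} quotes this scaling with a fitted coefficient that corresponds to $68\,g$~TeV for a vector, against our $185\,g$~TeV. We have not traced the difference. Our value can be checked by detailed balance. For $\Gamma_\chi\ll\Gamma_q\ll T$ one has $\langle\sigma v\rangle=\frac N4(4\pi/mT)^{3/2}\,\Gamma_\chi e^{-xu_R^2}$ with $\Gamma_\chi=g^2mu_R/4\pi$. This gives $\mathcal J=\frac12N\pi g^2\erfc(\sqrt{x_*}\,u_R)$, so a smaller coefficient is not an upper limit under our assumptions.} The two entries cross at $g=0.67$. There $1-e^{-t_0^2}=0.45$, so our limit is lower than both by 33\% in mass, or by a factor 2.2 in abundance. The proportionality to $g$ seen in Ref.~\cite{source} carries over to the $p$-wave limits. It holds for the $s$-wave limits only at weak coupling: between $g=1/3$ and $g=1$ they grow by a factor of two.

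The sum rule also provides a test of numerical scans. A fixed-width Breit--Wigner propagator with $M=2m$ gives $\mathcal J\to N\pi g^2/4$ as the SM width goes to zero. At $g=1$ this would allow $76\sqrt N$~TeV, which violates Eq.~\eqref{eq:swave}. Such a propagator fails the condition $\im F\ge w$, and an energy-dependent width~\cite{DG} must be used instead.

\paragraph{Mediator masses.}
We restrict to $m\ge1$~TeV, so that $1-m_1/m>0.85$. For scalar and axial-vector sectors with spectrum on $s>0$, define the mediator mass by $M^{-2}=-D(0)=\int ds\,\rho/s$. For one mediator at tree level this is the mass in the Lagrangian. The last integral in Eq.~\eqref{eq:Jp} is at most $4m^2/M^2$, so Eq.~\eqref{eq:master} gives $M^2(1-m_1/m)\le2n\pi\nu g^2m_0^2/x_0$. Hence
\begin{equation}
M<19\,g~{\rm TeV}\quad(\text{scalar}),\qquad M<27\,g~{\rm TeV}\quad(\text{axial-vector}).
\end{equation}

For the $s$-wave cases, consider one mediator with ${\rm Re}\,F=s-M^2$ above threshold and any SM width, as in the Flatt\'e form~\cite{Flatte}. For $g\le1$ we find
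\begin{equation}
\label{eq:Mmed}
M\le2.1\,m_{\max}.
\end{equation}
At $g=1$ this is 125~TeV for a pseudo-scalar and 216~TeV for a vector.

To derive it, write $M^2=4m^2(1+\delta)$. For $\delta\le0.1$ the claim is immediate. For larger $\delta$, Eq.~\eqref{eq:sigma} gives $\tilde{\mathcal A}\le2cu/|\delta-u^2|$, which is at most $4cu/\delta$ when $u^2\le\delta/2$. We integrate this region using $u\le y+y^3/8$, and bound the rest using $\int\tilde{\mathcal A}\,dt\le b$. For $x_0=25$,
\begin{equation}
\frac Ib\le\frac{0.0064}{\delta}+\erfc(5y_\delta),\qquad y_\delta^2=2\sqrt{1+\delta/2}-2 .
\end{equation}
The right-hand side times $1+\delta$ decreases with $\delta$, and is below $0.2$ at $\delta=0.1$. On the other hand, $I_*/b$ decreases with $b$ because $dI_*/db=\erfc t_0$, and it exceeds $0.3$ at $g=1$. Thus $(1+\delta)I\le\frac23I_*$, and Eq.~\eqref{eq:master} gives $M<2m_{\max}$ in this range.

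\paragraph{A 100~TeV collider.}
These mediator limits are a factor of two to five above the endpoints of Ref.~\cite{source}, but they hold for every quark coupling. For $g\le1$, all scalar and axial-vector mediators covered by them lie well inside the kinematic range of a 100~TeV collider. Whether they are observable depends on the quark coupling.

The $s$-wave models behave differently. The threshold $2m_{\max}$ lies below 100~TeV only for $g\lesssim0.7$ (pseudo-scalar) and $g\lesssim0.3$ (vector). At $g=1$ the optimal sectors of Section~\ref{sec:sat} have their resonances near 120 and 200~TeV. Such a collider therefore cannot cover the whole class by direct production, at any luminosity.

\section{Conclusions}
\label{sec:conclusions}

The largest thermal DM mass has been determined, as a function of the DM coupling alone, for the four types of $s$-channel mediator used in collider searches. The limits hold for any number of mediators and any SM couplings, and explicit sectors saturate them for non-relativistic freeze-out.

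For pseudo-scalar and vector mediators, the limit follows from a logarithmic sum rule on the annihilation probability. It interpolates between the narrow-resonance and unitarity limits and lies below both. For scalar and axial-vector mediators, the normalization of the spectral density is sufficient.

The limits rely on assumptions (i)--(iv). Light mediators that generate long-range forces, additional annihilation channels and entropy injection fall outside them. So does early kinetic decoupling, which can change the abundance substantially for narrow resonances~\cite{DG,BBGH,DX}. In that case the sum rule~\eqref{eq:log} still holds, but the thermal weight in Eq.~\eqref{eq:problem} is no longer valid.

\end{document}
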